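\documentclass[12pt,fleqn]{article}
\usepackage{a4,amsmath,amssymb,amsthm,mathtools,enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{{\sc Problem}}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\SOp}{\prescript{S}{}Op}
\DeclareMathOperator{\SPol}{\prescript{S}{}Pol}
\DeclareMathOperator{\SInv}{\prescript{S}{}Inv}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
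\newcommand{\gH}{\mathrel{\mathcal{H}}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\step}[1]{\smallskip\noindent\textsl{#1}}
\let\rho=\varrho

\title{The maximal $S$-preclones and an equivariant form of Rosenberg's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the \emph{maximal $S$-preclones} on every finite set for every finite monoid $S$. This solves a problem of Jipsen, Lehtonen and P\"oschel, who settled the case of a two-element set and the two-element group. For a group $S$ there are six explicit families. For a monoid, those of its group of units are joined by families that are read off from Green's relations and do not depend on the base set. The proof rests on an extension of Rosenberg's theorem to the clones that are closed under conjugation by an arbitrary permutation group. As an application we find all periodic precomplete sets of \emph{uniformly delayed operations}, the part of Kudryavtsev's completeness problem for delayed circuits that Hikita and Rosenberg left unfinished.
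\end{abstract}

\section{Introduction}

Rosenberg's description of the maximal clones on a finite set \cite{Ros70} is the fundamental completeness criterion of many-valued logic. Jipsen, Lehtonen and P\"oschel \cite{JLP1} extended the Galois theory of clones to \emph{$S$-preclones}, in which each argument of an operation carries a label from a monoid $S$. Their guiding example consists of the operations that are monotone in some arguments and antitone in the others. They showed that there are finitely many maximal $S$-preclones on a finite set $A$ and asked for the analogue of Rosenberg's list \cite[Problem 6.1]{JLP1}. In \cite{JLP2} they found the nine maximal $S$-preclones for $|A|=2$ and the two-element group. For this group and arbitrary $A$ they also proved that maximal clones and bounded orders give rise to maximal $S$-preclones.

In this paper we solve the problem for all finite $A$ and $S$. By \cite[Proposition 5.3]{JLP1}, a maximal $S$-preclone is determined by a family $(\rho_s)_{s\in S}$ in which each member is trivial or defines a maximal clone. The task is to decide which members can occur together. We reduce it to a question about ordinary clones with a group of symmetries.

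Section~\ref{sec2} collects the definitions and the results that we quote. In Section~\ref{sec3} we describe, for any group $\Gamma$ acting on a finite set, the maximal clones among those closed under conjugation by $\Gamma$ (Theorem~\ref{main}). Apart from the Rosenberg relations fixed by $\Gamma$ and the orders reversed by it, they come from blocks, semiregular groups and Cartesian decompositions. Clones closed under conjugation have been studied by Nguyen Van Hoa, by Marchenkov, and by Kearnes and Szendrei; see \cite{Mar97,KS08}. In particular, the answer for the full symmetric group is known \cite{Mar97}. The maximal ones are also the subject of \cite{Mar96}, which we have not been able to consult; we claim no priority for any part of Theorem~\ref{main} contained there. Our proof borrows the idea of minimal sets from tame congruence theory \cite{HM88}.

Section~\ref{sec4} classifies the maximal $S$-preclones for groups (Theorem~\ref{group}), and Section~\ref{sec5} does so for monoids (Theorem~\ref{monoid}).

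Section~\ref{sec6} concerns an older problem. Kudryavtsev \cite{Kud60} introduced operations with delays in 1960 and found their precomplete sets on two elements. On a general finite set, Hikita and Nozaki \cite{HN77} divided the precomplete sets into types A, B and C, of which A and B are periodic. Hikita and Rosenberg \cite{HR05} narrowed type B down to five kinds. According to Hikita's report \cite{Hik13}, types A and C and three of the five kinds were settled, while the other two kinds were not. Theorem~\ref{delay} lists all periodic precomplete sets; it recovers the known periodic cases and settles the remaining ones. We end in Section~\ref{sec7} with two problems.

\section{Clones, $\boldsymbol{S}$-preclones and Rosenberg's theorem}\label{sec2}

\begin{notation}
Base sets are finite and have at least two elements. Operations have positive arity, and $\Op(A)$ is the set of all operations on $A$. We use the classical Galois connection $\Pol$--$\Inv$ \cite{BKKR}: every clone $C$ equals $\Pol\Inv C$, and $[Q]:=\Inv\Pol Q$ consists of the relations that are primitively positively definable (\emph{pp-definable}) from $Q$. The \emph{diagonals} are the empty relations and the relations defined by equalities between coordinates. The nonempty binary ones are $\Delta$ (equality) and $\nabla$ (the full relation). A clone is proper if and only if it preserves a relation that is not a diagonal.

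We identify a permutation with its graph. A permutation group is \emph{semiregular} if only its identity element has fixed points.
\end{notation}

\begin{theorem}[Rosenberg \cite{Ros70}; see \cite{Sze24}]\label{ros}
Every proper clone on $A$ lies in a maximal clone. The maximal clones are the clones $\Pol\sigma$ for the following \emph{Rosenberg relations} $\sigma$:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item partial orders with a least and a greatest element (\emph{bounded orders});
\item permutations whose cycles all have the same prime length;
\item \emph{affine} relations $x_1+x_2=x_3+x_4$, where $(A,+)$ is an elementary abelian group;
\item equivalence relations other than $\Delta$ and $\nabla$;
\item \emph{central} relations: totally symmetric $\sigma\subsetneq A^h$, $h\ge1$, containing all tuples with a repeated entry and all tuples that begin with a certain fixed element;
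\item \emph{regular} relations: for $h\geq3$, $r\ge1$ and a surjection $\varphi\colon A\to\{1,\dots,h\}^r$, the set of all $(a_1,\dots,a_h)$ such that in each of the $r$ coordinates two of the $\varphi(a_i)$ agree.
\end{enumerate}
Distinct Rosenberg relations give the same clone only if they are dual orders or permutations that are powers of each other.
\end{theorem}

\begin{theorem}[P\'alfy \cite{Pal84}]\label{palfy}
Let a clone on a finite set with at least three elements contain all constants, and let its other unary members be permutations. Then either each of its operations depends on at most one argument, or it is the clone of polynomial operations of a vector space.
\end{theorem}

In both cases each operation $t$ of the clone satisfies the \emph{term condition}: $t(\bar a,\bar c)=t(\bar a,\bar d)$ implies $t(\bar b,\bar c)=t(\bar b,\bar d)$.

\begin{definition}[\cite{JLP1}]
Let $S$ be a finite monoid with unit $e$. An \emph{$S$-operation} is an operation $f\colon A^n\to A$ together with a \emph{signum} $(s_1,\dots,s_n)\in S^n$. We put $\Sgn f:=\{s_1,\dots,s_n\}$ and write $\id^s$ for the identity map with signum $(s)$. An \emph{$S$-preclone} is a set of $S$-operations that contains $\id^e$ and is closed under permuting arguments, adding fictitious arguments of any signum, identifying arguments of equal signum, and composition. When an operation of signum $(t_1,\dots,t_m)$ is substituted for an argument of signum $s$, the new arguments get the signa $t_1s,\dots,t_ms$. The largest $S$-preclone is $\SOp(A)$.

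An \emph{$S$-relation} is a family $\rho=(\rho_s)_{s\in S}$ of relations of one arity. It is \emph{preserved} by $f$ if $f(\rho_{s_1s},\dots,\rho_{s_ns})\subseteq\rho_s$ for all $s\in S$. This gives the Galois connection $\SPol$--$\SInv$. The \emph{translates} of $\rho$ are the $S$-relations $\mu_v\rho:=(\rho_{sv})_{s\in S}$, $v\in S$.
\end{definition}

\begin{theorem}[{\cite[2.10, 2.14, 3.8, 4.1, 4.6, 5.1]{JLP1}}]\label{galois}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The $S$-preclones are the sets of the form $\SPol Q$. Each proper one lies in a maximal one.
\item $\SOp(A)$ is generated by the $\id^s$ and the operations $f$ with $\Sgn f=\{e\}$.
\item If $S$ is a group, then $\SInv\SPol Q$ consists of the $S$-relations that are pp-definable from translates of members of $Q$, by the same formula in every component. Moreover, $\SInv\SOp(A)$ consists of the constant families $(\delta)_{s\in S}$ with $\delta$ a diagonal; we call these \emph{trivial}.
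\end{enumerate}
\end{theorem}

\section{Maximal clones closed under a group $\boldsymbol{\Gamma}$}\label{sec3}

Let a finite group $\Gamma$ act on a finite set $B$. It acts on relations coordinatewise and on operations by conjugation. A clone $C$ is \emph{$\Gamma$-closed} if $\Gamma$ maps it to itself, or equivalently, maps $\Inv C$ to itself.

A \emph{Cartesian decomposition} of $B$ is a family $(\theta_i)_{i\in I}$ of at least two equivalence relations, all different from $\nabla$, for which the natural map $B\to\prod_iB/\theta_i$ is bijective. For $I'\subseteq I$ we put $\theta_{I'}:=\bigcap_{i\in I'}\theta_i$.

\begin{definition}
A \emph{$\Gamma$-system} is a set of relations of one of five types:
\begin{itemize}[nosep]
\item[(I)] a single Rosenberg relation fixed by $\Gamma$;
\item[(O)] a $\Gamma$-orbit $\{\le,\ge\}$, where $\le$ is a bounded order;
\item[(B)] a $\Gamma$-orbit of at least two pairwise disjoint nonempty subsets of $B$;
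\item[(N)] a semiregular group $N$ on $B$ that is normalized but not centralized by $\Gamma$ and has no $\Gamma$-invariant subgroups except $1$ and $N$;
\item[(D)] a Cartesian decomposition whose members $\Gamma$ permutes primitively.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
The maximal elements among the proper $\Gamma$-closed clones on $B$ are exactly the clones $\Pol Q$, where $Q$ is a $\Gamma$-system. Every proper $\Gamma$-closed clone lies in one of them. Distinct $\Gamma$-systems give distinct clones, apart from the coincidences within type \textup{(I)} described in Theorem~\ref{ros}.
\end{theorem}

We first look at the relations that the last three types generate.

\begin{lemma}\label{atoms}
Let $Q$ be \textup{(a)} a set of pairwise disjoint nonempty proper subsets of $B$, \textup{(b)} a semiregular group on $B$, or \textup{(c)} a Cartesian decomposition $(\theta_i)_{i\in I}$. Every non-diagonal $\tau\in[Q]$ pp-defines, respectively, \textup{(a)} a member of $Q$, \textup{(b)} an element of $Q$ of prime order, or \textup{(c)} a relation $\theta_{I'}$ with $\emptyset\ne I'\subsetneq I$. These are the only Rosenberg relations in $[Q]$.
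\end{lemma}

\begin{proof}
(a) The relation $\tau$ is defined by equalities and conditions $x_k\in Y$ with $Y\in Q$. It is nonempty, and at least one such condition occurs. The projection to that coordinate is $Y$.

(b) In each connected component of a pp-formula, one variable determines all the others. By semiregularity, either every value of this variable extends to a solution or none does. Hence $\tau$ is defined by equations $x_k=\nu x_l$ with $\nu\in Q$, and some $\nu$ is not $1$. This $\nu$ is a projection of $\tau$, and a power of it has prime order.

(c) Evaluating a pp-formula in each factor shows that $\tau$ is a product of nonempty diagonals on the sets $B/\theta_i$. As $\tau$ is not a diagonal, some two coordinates are forced to be equal in some factors but not in all. The projection to these coordinates is of the form $\theta_{I'}$.

The relations obtained are Rosenberg relations. If $\tau$ is one too, then it has the same polymorphisms as the relation obtained from it. The last claim now follows from the last sentence of Theorem~\ref{ros}.
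\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\step{Maximality.} For a $\Gamma$-system $Q$, the clone $\Pol Q$ is proper and $\Gamma$-closed. In types (I) and (O) it is even a maximal clone. In the other types let $C\supseteq\Pol Q$ be proper and $\Gamma$-closed. Then $\Inv C$ contains one of the relations named in Lemma~\ref{atoms}, and all its images under $\Gamma$. In types (B) and (N) this gives $Q\subseteq\Inv C$ at once. In type (D), the sets $I'$ with $\theta_{I'}\in\Inv C$ are permuted by $\Gamma$. They are closed under intersection, since $\theta_{I'}\circ\theta_{I''}=\theta_{I'\cap I''}$. A minimal nonempty one is therefore a proper block of $\Gamma$ on $I$, hence a singleton. Again $Q\subseteq\Inv C$, so $C=\Pol Q$.

Type (I) is the only type in which the permutations from $\Gamma$ belong to $\Pol Q$. In the other types the Rosenberg relations in $[Q]$ determine $Q$; for (N), note that the elements of prime order generate $N$. This proves the claim on distinctness.

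\smallskip
Now let $C$ be any proper $\Gamma$-closed clone. We have to find a $\Gamma$-system in $\Inv C$. Suppose that $C$ preserves a non-diagonal relation $\tau$ fixed by $\Gamma$, and choose a Rosenberg relation $\sigma$ with $\Pol\tau\subseteq\Pol\sigma$. Then $\Gamma$ fixes $\sigma$, and we have type (I). So we may assume:
\begin{equation}\tag{$*$}
\text{every relation in $\Inv C$ that is fixed by $\Gamma$ is a diagonal.}
\end{equation}

\step{Step 1: subsets and permutations.} If $C$ preserves a nonempty proper subset, take a minimal one. Its images under $\Gamma$ are pairwise equal or disjoint, and by $(*)$ they form a system of type (B). Otherwise the group of all permutations in $\Inv C$ is semiregular, because sets of fixed points are invariant. It is normalized by $\Gamma$. If it is nontrivial, then a minimal nontrivial $\Gamma$-invariant subgroup is of type (N), by $(*)$.

In the remaining case $C$ preserves a Rosenberg relation that is neither unary nor a permutation, and so contains all constant tuples. Adding the constants to $C$ then gives a proper $\Gamma$-closed clone that still satisfies $(*)$. Thus we may assume that \emph{$C$ contains all constants}. Let $M$ be the monoid of unary members of $C$. A quasiorder preserved by $M$ is now preserved by $C$, as one sees by changing one argument at a time.

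\step{Step 2: a direct decomposition.} Choose an ideal of $M$ that is minimal among those containing a nonconstant map, and let $J$ be the set of its nonconstant members. Then $f'\in MfM$ for all $f,f'\in J$. Let $J_1,\dots,J_m$ be the distinct conjugates of $J$ under $\Gamma$. They are pairwise disjoint. Hence $ff'$ is constant whenever $f\in J_i$, $f'\in J_j$ and $i\neq j$. Put
\[
\theta_i:=\bigcap_{f\in J_i}\ker f,\qquad P_i:=\{(f(a),f(b))\mid f\in J_i,\ a,b\in B\}.
\]
Each $\theta_i$ differs from $\nabla$ and is preserved by $M$, hence by $C$. Moreover, $P_j\subseteq\theta_i$ for $j\neq i$. By $(*)$ we have $\bigcap_i\theta_i=\Delta$, and the invariant relation generated by $\bigcup_iP_i$ is $\nabla$.

Let $a,b\in B$ and $i\leq m$. There are $t\in C$ and pairs $(a_k,b_k)\in\bigcup_jP_j$ with $a=t(a_1,\dots,a_n)$ and $b=t(b_1,\dots,b_n)$. Put $c_k:=b_k$ if $(a_k,b_k)\in P_i$ and $c_k:=a_k$ otherwise. Then $c:=t(c_1,\dots,c_n)$ is congruent to $b$ modulo $\theta_i$ and to $a$ modulo all other $\theta_j$. So the injective map $B\to\prod_iB/\theta_i$ is onto.

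If $m\geq2$, we have a Cartesian decomposition on which $\Gamma$ is transitive. The relations $\theta_{I'}$, with $I'$ running through the images of a maximal proper block, form a system of type (D).

\step{Step 3: the case $m=1$.} Fix $f\in J$ and put $U:=f(B)$. The images of all members of $J$ have $|U|$ elements. We need three facts.
\begin{enumerate}[label=(\alph*),nosep]
\item Any two distinct elements of $B$ are separated by some $g\in M$ with $g(B)\subseteq U$.
\item The invariant relation generated by $U^2$ is $\nabla$.
\item Each $g\in M$ with $g(U)\subseteq U$ is constant or bijective on $U$.
\end{enumerate}
For (a), some $f'\in J$ separates the two elements, since $\theta_1=\Delta$. Write $f=hf'h'$ with $h,h'\in M$. Then $h$ maps $f'(B)$ bijectively onto $U$, and we take $g=hf'$. For (b), each $f'\in J$ satisfies $f'(B)\subseteq h(U)$ for some $h\in M$, so the generated relation contains $P_1$. For (c), the map $gf$ is constant or lies in $J$.

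Suppose that $|U|\geq3$. By (c) and Theorem~\ref{palfy}, the restrictions to $U$ of the members of $C$ that preserve $U$ satisfy the term condition. Consider the invariant relation generated by all tuples $(x,x,y,y)$ and $(x,y,x,y)$. It is fixed by $\Gamma$ and no two of its coordinates are always equal, so it is $B^4$ by $(*)$. By (b), the generators with $x,y\in U$ suffice. Hence for $u\neq v$ there are $t\in C$ and tuples $\bar a,\bar b,\bar c,\bar d$ over $U$ with
\[
t(\bar a,\bar c)=t(\bar a,\bar d)=t(\bar b,\bar c)=u,\qquad t(\bar b,\bar d)=v.
\]
If $g$ separates $u$ and $v$ as in (a), then $gt$ violates the term condition on $U$. Therefore $|U|=2$, say $U=\{0,1\}$.

By (a), every reflexive binary invariant other than $\Delta$ contains $(0,1)$ or $(1,0)$. If it is symmetric, it equals $\nabla$ by (b). So $C$ preserves no nontrivial equivalence relation and no binary central relation.

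Nor does $C$ preserve a Rosenberg relation $\sigma$ of arity at least $3$. Indeed, the intersection of the $\Gamma$-orbit of $\sigma$ contains all tuples with a repeated entry or, in the affine case, all tuples $(x,y,x,y)$ and $(x,y,y,x)$. It is not the full relation, so it is not a diagonal, contrary to $(*)$.

Consequently $C$ preserves a bounded order $\preceq$, and we may assume $0\prec1$. Define
\[
a\le b\ :\iff\ g(a)\preceq g(b)\text{ for all $g\in M$ with $g(B)\subseteq U$}.
\]
This quasiorder is preserved by $M$, hence by $C$. It is antisymmetric by (a), and it is bounded because it contains $\preceq$. Every invariant partial order that contains $(0,1)$ is contained in $\le$, and every one that contains $(1,0)$ is contained in $\ge$. Comparing cardinalities, we see that each element of $\Gamma$ maps $\le$ to $\le$ or $\ge$. By $(*)$ both occur, and we have type (O).
\end{proof}

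\section{Maximal $\boldsymbol{S}$-preclones for a group $\boldsymbol{S}$}\label{sec4}

\begin{theorem}\label{group}
Let $S$ be a finite group. The maximal $S$-preclones on $A$ are exactly the sets $\SPol Q$, where $Q$ consists of the $S$-relations in one entry of the following list.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(\sigma)_{s\in S}$, for a Rosenberg relation $\sigma$.
\item $(\le^{\chi(s)})_{s\in S}$, for a bounded order $\le$ and a surjective homomorphism $\chi\colon S\to\{1,-1\}$. Here $\le^{-1}$ is $\ge$.
\item $(Y_{sH})_{s\in S}$, for a proper subgroup $H$ and pairwise disjoint nonempty subsets $Y_{sH}\subseteq A$ indexed by its left cosets.
\item All $({}^s\nu)_{s\in S}$ with $\nu\in N$. Here $N$ is a semiregular group on $A$, and $(s,\nu)\mapsto{}^s\nu$ is a nontrivial action of $S$ on $N$ by automorphisms whose only invariant subgroups are $1$ and $N$.
\item All $(\eta_{si})_{s\in S}$ with $i\in I$. Here $S$ acts primitively on a set $I$ with $|I|\geq2$, and the $\eta_i$ are the kernels of the projections of a product decomposition $A\cong\prod_{i\in I}X_i$. One-element factors are allowed.
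\item The unary $\rho$ with $\rho_s=A$ for $s\in H$ and $\rho_s=\emptyset$ otherwise, for a proper subgroup $H$.
\end{enumerate}
Two entries give the same $S$-preclone if and only if they have the same set of translates, or both are of type \textup{(1)} and belong to the same maximal clone.
\end{theorem}

Thus (4) consists of the $S$-operations with $f({}^{s_1}\nu\,x_1,\dots,{}^{s_n}\nu\,x_n)=\nu f(x_1,\dots,x_n)$ for all $\nu\in N$. In (5), the $i$-th coordinate of the value may depend only on the coordinate $s_ji$ of each argument $x_j$.

We use the familiar device of replacing many sorts by their product. Put $B:=A^S$, with $S$ acting by $(vb)_s:=b_{sv}$. For an $S$-relation $\rho$, let $\Pi\rho$ be the relation on $B$ whose tuples have their $s$-th component in $\rho_s$ for every $s$. Call an $S$-preclone \emph{balanced} if none of its invariant $S$-relations has both an empty and a nonempty component.

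\begin{lemma}\label{product}
For every $S$-preclone $F$ there is an $S$-closed clone $C$ on $B$ with $\Inv C=\Pi(\SInv F)$. If $F$ is balanced, then $\Pi$ is injective on $\SInv F$, and it maps only the trivial $S$-relations to diagonals.
\end{lemma}

\begin{proof}
The map $\Pi$ commutes with pp-definitions, and $v\Pi\rho=\Pi\mu_v\rho$. Hence $\Pi(\SInv F)$ is closed under pp-definitions and under $S$. If all $\rho_s$ are nonempty, they can be recovered from $\Pi\rho$ by projection. This gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
\step{The list is complete.} Let $F$ be a proper $S$-preclone. If $F$ is not balanced, then by a pp-definition it preserves a unary $S$-relation that equals $A$ on a nonempty proper subset $H\subset S$ and is empty elsewhere. Take $H$ minimal and translate it so that $e\in H$. For $h\in H$, the sets $H$ and $Hh^{-1}$ meet, so they are equal by minimality. Thus $H$ is a subgroup, and $F$ lies in an $S$-preclone of type (6).

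Let $F$ be balanced. By Lemma~\ref{product} and Theorem~\ref{main}, the set $\Pi(\SInv F)$ contains an $S$-system. Note that a product of nonempty relations is a bounded order, a permutation or an equivalence relation only if every factor is. We go through the five types.

(I) If $\Pi\rho$ is a non-diagonal relation fixed by $S$, then $\rho=(\tau)_{s\in S}$ with $\tau$ non-diagonal. A Rosenberg relation in $[\tau]$ gives (1).

(O) Here $\mu_v\rho=\rho^{\chi(v)}$ for a surjective homomorphism $\chi$, and $\rho_e$ is a bounded order. The $e$-components give $\rho_v=\rho_e^{\chi(v)}$, which is (2).

(B) Let $H$ be the stabilizer of a member $\Pi\rho$ of the system. Then $\rho_s$ depends only on $sH$. For $v\notin H$ we have $\Pi(\rho\cap\mu_v\rho)=\emptyset$. By balance, $\rho_s\cap\rho_{sv}=\emptyset$ for \emph{all} $s$. This is (3).

(N) Each element $\nu$ of the system is a product of permutations $\nu_s$ of $A$. Their sets of fixed points form an invariant $S$-relation. If $\nu\neq1$, one of these sets is empty, so by balance all are. Hence $\nu\mapsto\nu_e$ is an isomorphism onto a semiregular group on $A$. Since $\nu_s=(s\nu s^{-1})_e$, we obtain (4).

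(D) Let $\Pi\rho^i$, $i\in I$, be the members of the system, and put $\eta_i:=\rho^i_e$. Then $\rho^i_s=\eta_{si}$. The bijection $B\to\prod_iB/\Pi\rho^i$ is the product of the maps $A\to\prod_iA/\rho^i_s$, so each of these is bijective. This is (5).

\step{Every entry is maximal.} We use Theorem~\ref{galois}(iii). In type (1), the invariants are the families $(\tau)_{s\in S}$ with $\tau\in[\sigma]$. Each nontrivial one pp-defines $(\sigma)_{s\in S}$. In type (6), a nontrivial invariant is a nonempty diagonal on one right coset of $H$ and is empty elsewhere. It gives back $\rho$ by projection and translation.

Let $F=\SPol Q$ be of one of the types (2)--(5), where we include all translates in $Q$. Then $F$ contains a unary operation of every signum $s$. In (2) and (5) take a constant. In (3) take a map that sends each $Y_{stH}$ into $Y_{tH}$. In (4) take the map ${}^s\nu\,a\mapsto\nu a$, where $a$ runs through representatives of the $N$-orbits. It follows that $F$ is balanced.

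The set $\Pi Q$ is an $S$-system of type (O), (B), (N) or (D), respectively. For the last case observe that $B\cong\prod_{i\in I}\prod_{s\in S}X_{si}$, and that each factor $\prod_sX_{si}$ has at least two elements. Moreover, $\Pi(\SInv F)=[\Pi Q]$. If $F'\supseteq F$ is proper, then Lemma~\ref{product} and Theorem~\ref{main} give $\Pi(\SInv F')=[\Pi Q]$. Hence $\SInv F'=\SInv F$ and $F'=F$.

Finally, type (6) is the only unbalanced type, and there $H=\{s\mid\id^s\in F\}$. Type (1) is the only type that contains all $\id^s$. For the other types, distinctness follows from Theorem~\ref{main}.
\end{proof}

\begin{examples}
For the two-element group, the types contribute as follows.
\begin{center}
\begin{tabular}{c|cccccc|c}
$|A|$&(1)&(2)&(3)&(4)&(5)&(6)&total\\\hline
2&5&1&1&0&1&1&9\\
3&18&3&6&1&1&1&30\\
4&82&18&25&0&4&1&130
\end{tabular}
\end{center}
The first row is the list in \cite{JLP2}. For larger $S$, the group $N$ in (4) need not be abelian. For instance, let $S=N$ be a nonabelian simple group, acting on itself by conjugation.
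\end{examples}

\section{Maximal $\boldsymbol{S}$-preclones for a monoid $\boldsymbol{S}$}\label{sec5}

Let $S$ be a finite monoid with group of units $G$. Then $S\setminus G$ is an ideal, possibly empty. We use Green's relations $\gL,\gR,\gH,\gJ$ \cite{How95}, and write $L_u$ and $H_u$ for the $\gL$-class and the $\gH$-class of $u$. For an $\gL$-class $L$ put $L\up:=\{x\in S\mid L\subseteq Sx\}$. Two standard facts will be used freely.
\begin{itemize}
\item (Stability.) If $ux\gJ x$ then $ux\gL x$, and if $ux\gJ u$ then $ux\gR u$. Hence $L\up\cap J=L$ for the $\gJ$-class $J\supseteq L$, and the set $D_z:=\{u\mid uz\in L_z\}$ depends only on the $\gR$-class of $z$.
\item (Green's lemma.) If $uxy=u$, then the right multiplications by $x$ and $y$ are mutually inverse bijections between $L_u$ and $L_{ux}$, and they preserve $\gR$-classes.
\end{itemize}

\begin{definition}\label{CE}
Let $Z$ be a nonempty subset of an $\gL$-class $L\neq G$. Let $C_Z$ be the set of all $S$-operations $f$ such that, for all $x\in S$,
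\[
(\Sgn f)x\subseteq Z\ \implies\ x\in Z.
\]
Let $E_Z$ be the set of all $f$ such that, for all $x\in S$ and each signum $s$ of an essential argument of $f$,
\[
(\Sgn f)x\subseteq L\up\ \text{ and }\ sx\in Z\ \implies\ x\in Z.
\]
We shall consider three conditions on $Z$.
\begin{itemize}
\item[(R)] If $ux\in Z$ and $x\notin Z$, then there is $y\in S$ with $uxy=u$ and $yx\notin Z$.
\item[(C)] For all $z,z'\in Z$ and $y\in S\setminus Z$ there is $u$ with $uz'=z$ and $uy\notin Z$.
\item[(E)] For all $z\in Z$ and $y\in S\setminus Z$ there is $u$ with $uz\in L$ and $uy\notin L\up$.
\end{itemize}
\end{definition}

Both sets are $S$-preclones. Indeed, $C_Z=\SPol\rho$ where $\rho_x=A$ on $Z$ and $\rho_x=\emptyset$ elsewhere. Likewise $E_Z=\SPol\rho$ where $\rho_x=\nabla$ on $Z$, $\rho_x=\Delta$ on $L\up\setminus Z$ and $\rho_x=\emptyset$ elsewhere. Both contain all $f$ with $\Sgn f=\{e\}$, and $E_Z$ contains all constants.

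For an $S$-preclone $F$ let $T(F)$ be the submonoid $\{s\mid\id^s\in F\}$. Then
\[
T(C_Z)=T(E_Z)=T_Z:=\{u\mid\forall x\colon ux\in Z\implies x\in Z\}.
\]
Since $e\notin Z$, the set $T_Z$ is disjoint from $Z$. So $C_Z$ and $E_Z$ are proper.

\begin{theorem}\label{monoid}
Let $S$ be a finite monoid with group of units $G$. The maximal $S$-preclones on $A$ are exactly the following:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $M\cup\{f\in\SOp(A)\mid\Sgn f\not\subseteq G\}$, where $M$ is one of the maximal $G$-preclones listed in Theorem~\ref{group};
\item $E_{L\setminus T}$, where $T\supseteq G$ is a maximal submonoid and $L\not\subseteq T$ is an $\gL$-class;
\item $E_Z$, where $Z$ satisfies \textup{(R)} and \textup{(E)};
\item $C_Z$, where $Z$ satisfies \textup{(R)} and \textup{(C)}.
\end{enumerate}
\end{theorem}

For $s\in U\subseteq S$, let $c^U$ be a constant operation with one argument of each signum in $U$. Let $p^{s,U}$ have the same arguments and be the projection onto the one of signum $s$. Below, $K$ stands for either of the letters $C$ and $E$. Part (ii) of the next lemma imitates the first step in the description of maximal subsemigroups by Graham, Graham and Rhodes \cite{GGR68}.

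\begin{lemma}\label{tools}
Let $F$ be a proper $S$-preclone that contains all $f$ with $\Sgn f\subseteq G$, and put $T:=T(F)$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $f\in F$ and $U=\Sgn f$, then $c^U\in F$. Also $p^{s,U}\in F$ for each signum $s$ of an essential argument of $f$.
\item If $F$ is maximal, then $S\setminus T$ is nonempty and lies in one $\gJ$-class. The same holds for the complement of a maximal submonoid.
\end{enumerate}
Suppose now that $S\setminus T$ lies in the $\gJ$-class $J$, and let $L\subseteq J$ be an $\gL$-class.
\begin{enumerate}[label=\textup{(\roman*)},nosep,resume]
\item If $Z\subseteq L$, $F\subseteq K_Z$, $ux\in Z$ and $x\notin Z$, then $u\in J$ and $F\subseteq K_{Z'}$ for $Z':=\{w\in L_u\mid wx\in Z\}$.
\item If $F$ contains all constants and $L\not\subseteq T$, then $F\subseteq E_{L\setminus T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
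(i) For $c^U$, substitute $f$ into a constant of signum $(e)$ and identify arguments. Now let the $i$-th argument be essential. By substituting unary operations of signum $(e)$ into $f$, we obtain for each $a\in A$ an operation with the signum of $f$ that takes one value if $x_i=a$ and another value otherwise. An operation of signum $(e,\dots,e)$ recovers $x_i$ from these. Identifying arguments gives $p^{s,U}$.

(ii) By Theorem~\ref{galois}(ii) we have $T\ne S$. For $s\notin T$ consider the ideal $I:=\{u\mid s\notin SuS\}$. Adding to $F$ all $f$ with $\Sgn f\cap I\neq\emptyset$ gives an $S$-preclone that still omits $\id^s$. By maximality $I\subseteq T$. Thus $s\in SuS$ for all $s,u\notin T$. For a maximal submonoid $T$, apply the same argument to $T\cup I$.

(iii) We have $u\notin T_Z\supseteq T$, so $u\in J$. Suppose that $f\in F$ and $y$ satisfy the premise in the definition of $K_{Z'}$. Then $y\in L_u\up$, and $f$ and $yx$ satisfy the premise for $K_Z$. So $yx\in Z$. As before $y\in J$, hence $y\in L_u$ and $y\in Z'$.

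(iv) Let $f\in F$ and $U=\Sgn f$, and let $s$ be the signum of an essential argument. Suppose that $Ux\subseteq L\up$, $sx\in L\setminus T$ and $x\notin L\setminus T$. Since $x\in L\up$, this forces $x\in T$. Substituting $p^{s,U}$ into $\id^x$ gives $p^{sx,Ux}\in F$. For each $u\in U$ we have $sx\in Sux$, so substituting a suitable constant changes the signum of each fictitious argument to $sx$. Identification now yields $\id^{sx}\in F$, a contradiction.
\end{proof}

We also note that if $T\supseteq G$ is a submonoid with $S\setminus T\subseteq J$, and $L\not\subseteq T$, then
\begin{equation}\tag{$**$}
T\subseteq T_{L\setminus T}.
\end{equation}
Indeed, if $t\in T$ and $tx\in L\setminus T$, then $x\notin T$, so $x\in J\cap L\up=L$.

\begin{proof}[Proof of Theorem~\ref{monoid}]
\step{Step 1: the families \textup{(a)} and \textup{(b)}.} Since $S\setminus G$ is an ideal, the sets in (a) are $S$-preclones, and they are clearly maximal. Every $S$-preclone that omits some $f$ with $\Sgn f\subseteq G$ lies in one of them.

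In (b), let $F\supseteq E_{L\setminus T}$ be maximal. By Lemma~\ref{tools}(ii), $(**)$ and the maximality of $T$, we have $T(F)=T$. So $F=E_{L\setminus T}$ by Lemma~\ref{tools}(iv).

\smallskip
In Steps 2--4, $F$ is a maximal $S$-preclone that contains all $f$ with $\Sgn f\subseteq G$. We put $T:=T(F)$ and let $J$ be the $\gJ$-class containing $S\setminus T$. Whenever $F\subseteq K_Z$, maximality gives $F=K_Z$ and $T=T_Z$.

\step{Step 2: if $F$ omits a constant, then $F=C_Z$ with \textup{(C)}.} For $z\in S$ put
\[
\langle z\rangle:=\{x\mid(\Sgn f)x=\{z\}\text{ for some }f\in F\}.
\]
Then $z\in\langle z\rangle\subseteq L_z\up$. By composition, $f\in F$ and $(\Sgn f)x\subseteq\langle z\rangle$ imply $x\in\langle z\rangle$.

Since $F$ omits a constant, it omits some $c^{\{z\}}$. Then $\langle z\rangle\cap T=\emptyset$, for otherwise substituting $f$ into $\id^x$ would give an operation in $F$ with the single signum $z$. Hence $\langle z\rangle\subseteq L_z\subseteq J$ and $F=C_{\langle z\rangle}$.

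Choose a minimal nonempty $Z\subseteq L_z$ with $F=C_Z$. For every $z_1\in Z$ we have $\langle z_1\rangle\subseteq Z$, and so $\langle z_1\rangle=Z$. Thus for $z_1,z_2\in Z$ some $f\in C_Z$ satisfies $(\Sgn f)z_2=\{z_1\}$. This gives (C).

\step{Step 3: if $F$ contains all constants, then it is in \textup{(b)}, or $F=E_Z$ with \textup{(E)}.} If $T$ is a maximal submonoid, we are done by Lemma~\ref{tools}(iv). Otherwise let $T\subsetneq T'\subsetneq S$ be a submonoid. Choose an $\gL$-class $L\not\subseteq T'$ and put $Z:=L\setminus T$, so that $F=E_Z$. By $(**)$ we have $F\not\subseteq E_{L\setminus T'}$. So there are $f\in F$ with $U=\Sgn f$, a signum $s$ of an essential argument, and $x\notin L\setminus T'$ such that $Ux\subseteq L\up$ and $sx\in L\setminus T'$. As $f\in E_Z$, we get $x\in Z$. Hence $U\subseteq D_x$, $x\in T'$ and $s\in J\setminus T'$.

\emph{Some $\gH$-class in $J$ is disjoint from $T$.} Suppose not, and take $y\in T\cap H_x$. Then $Uy\subseteq L$ and $y\notin Z$, so $sy\in L\setminus Z\subseteq T$. Choose $y'$ with $syy'=s$. Then $y'\notin T$, so $y'\in L_s$. Take $y''\in T\cap H_{y'}$. We have $syy''\gR s$ and $syy''\in L_s$, so right multiplication by $yy''$ permutes $L_s$. For suitable $n\ge1$ we obtain $s=sy\,y''(yy'')^{n-1}\in T$, a contradiction.

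\emph{$Z$ is a union of $\gH$-classes.} Choose an $\gL$-class $L'\subseteq J$ in which the union $Y$ of the $\gH$-classes disjoint from $T$ is nonempty. Suppose that $g\in F$ and $w$ satisfy the premise in the definition of $E_Y$. Then $w\in L'$, because $F=E_{L'\setminus T}$. Every $w'\in H_w$ satisfies the same premise, so $w'\notin T$. Hence $w\in Y$, which shows $F=E_Y$. By Green's lemma, $S\setminus T_Y$ is a union of $\gH$-classes. Since $T_Y=T$, so is $Z$.

\emph{$Z$ satisfies \textup{(E)}.} Let $Z_0$ be the set of all $z\in L$ such that $D_zy\subseteq L\up$ implies $y\in Z$. It is a union of $\gH$-classes and is contained in $Z$. We must show $Z_0=Z$.

If $D_xy\subseteq L\up$, then $sy\in L$ and $sy\gR s\gR sx$. So $sy\in Z$, and $f\in E_Z$ gives $y\in Z$. Thus $x\in Z_0$.

Next let $g\in F$ have an essential argument of signum $t$, and let $(\Sgn g)w\subseteq L\up$ and $tw\in Z_0$. Then $w\in Z$ and $\Sgn g\subseteq D_w$. Suppose that $D_wy\subseteq L\up$. Since $D_{tw}t\subseteq D_w$ and $tw\in Z_0$, we get $ty\in Z$, and then $y\in Z$. So $w\in Z_0$. This proves $F=E_{Z_0}$ and $T=T_{Z_0}$. Each $z\in Z$ therefore has a right multiple in $Z_0$. That multiple lies in $H_z$, so $z\in Z_0$.

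\step{Step 4: the sets $Z$ found in Steps 2 and 3 satisfy \textup{(R)}.} Let $Z\subseteq L$, $ux\in Z$ and $x\notin Z$. Take $Z'$ from Lemma~\ref{tools}(iii), so that $F=K_{Z'}$. We claim that $Zy=Z'$ for some $y\notin Z'$.

If $K=C$, then $c^Z\notin F$ gives $y\notin Z'$ with $Zy\subseteq Z'$. Equality follows from Green's lemma, since $|Z|=|Z'|$. If $K=E$, then $ux\notin T_{Z'}$ gives $y\notin Z'$ with $uxy\in Z'$. Here $Zy=Z'$, because $Z$ and $Z'$ are unions of $\gH$-classes and meet the same $\gR$-classes.

Put $v:=yx$. Right multiplication by $v$ permutes both $L$ and $Z$. If $v\in Z$, then $y\in J\cap L_u\up=L_u$ and so $y\in Z'$, which is false. Hence $v\in T$ or $v\in L\setminus Z$. In either case no power of $v$ lies in $Z$. Right multiplication by $xy$ permutes $L_u$, so $u(xy)^n=u$ for some $n\geq1$. The element $y(xy)^{n-1}$ is then as required in (R).

\step{Step 5: the families \textup{(c)} and \textup{(d)} are maximal.} Let $Z\subseteq L$ satisfy (R) and the condition belonging to $K$, and let $J\supseteq L$ be the $\gJ$-class. By (R) we have $S\setminus T_Z\subseteq J$. So $K_Z$ contains all $f$ with $\Sgn f\subseteq G$. Let $F\supseteq K_Z$ be maximal.

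If $K=E$, then $F$ contains all constants. If $K=C$, it does not, because $p^{s,\{s,e\}}\in C_Z$ and $c^{\{s\}}$ generate $\id^s$. By Step 2 or Lemma~\ref{tools}(iv), we have $F=K_{Z'}$ for a subset $Z'$ of an $\gL$-class $L'\subseteq J$. Fix $w\in Z'$. We claim that $Z'x=Z$ for some $x\notin Z$.

Let $K=C$. As $c^{Z'}\notin C_Z$, there is $x\notin Z$ with $Z'x\subseteq Z$. Right multiplication by $x$ is a bijection $L'\to L$. Suppose that $w'\in L'$ and $w'x\in Z$, and put $U:=\{u\mid uw'x=wx\}$. By (C), $c^U\in C_Z\subseteq C_{Z'}$. Since $Uw'=\{w\}$, we get $w'\in Z'$.

Let $K=E$. By (E), $Z$ is a union of $\gH$-classes. The elements of $Z'$ lie outside $T_Z$, so each of them is $\gR$-related to an element of $Z$. Choose $x\notin Z$ with $wx\in Z$; then $Z'x\subseteq Z$. Suppose that $w'\in L'$ and $w'x\in Z$. Put $U:=D_{w'}=D_{w'x}$ and choose $s$ with $sw'=w$. By (E), $p^{s,U}\in E_Z\subseteq E_{Z'}$. Again $w'\in Z'$, and the claim is proved.

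By (R) there is $y$ with $wxy=w$ and $yx\notin Z$. Then $y\notin Z'$ and $Z=\{z\in L\mid zy\in Z'\}$. Lemma~\ref{tools}(iii), applied to $Z'$, gives $F\subseteq K_Z$.
\end{proof}

\begin{remark}
The proof also shows when two names denote the same maximal $S$-preclone. Only the families (b) and (c) can overlap. Their members $F$ are determined by $T(F)$. In (d) we have $C_Z=C_{Z'}$ if and only if $Z'x=Z$ for some $x\notin Z$.
\end{remark}

\begin{examples}
(A) Let $S$ be a group with a zero $o$ adjoined, as in \cite[Examples 2.6]{JLP1}. Besides (a) there are exactly two maximal $S$-preclones. One consists of the operations whose arguments of signum $o$ are fictitious, the other of those with $\Sgn f\neq\{o\}$.

(B) Maximal submonoids do not suffice for (c). Let $S=\{e,g\}\cup\{1,2\}^2$ with $g^2=e$, $(i,j)(k,l)=(i,l)$, $g(i,j)=(i,j)$ and $(i,j)g=(i,3-j)$. The set $Z=\{(1,1),(2,1)\}$ satisfies (R) and (E). But $T_Z=\{e,g\}$ lies in the larger proper submonoid $\{e,g,(1,1),(1,2)\}$.
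\end{examples}

\section{Uniformly delayed operations}\label{sec6}

\begin{definition}[cf.\ \cite{HN77,HR05}]
A \emph{spectrum} is a sequence $\cF=(F_d)_{d\geq0}$ of subsets of $\Op(A)$, where $F_d$ represents the operations available with delay $d$. It is \emph{closed} if $F_0$ contains the projections and $f(g_1,\dots,g_n)\in F_{d+d'}$ whenever $f\in F_d$ and $g_1,\dots,g_n\in F_{d'}$ have a common arity. It is \emph{complete} if $\bigcup_dF_d=\Op(A)$. It is \emph{precomplete} if it is maximal among the closed incomplete spectra. It is \emph{periodic} if $F_{d+p}=F_d$ for some $p\geq1$ and all $d$.
\end{definition}

\begin{theorem}\label{delay}
The periodic precomplete spectra on $A$ are exactly the following, where $m\geq1$.
\begin{itemize}
\item[\textup{(A)}] $F_d=\Pol\sigma$ for all $d$, where $\sigma$ is a Rosenberg relation.
\item[\textup{(B1)}] For a bounded order, $F_{md}$ consists of the monotone operations for even $d$ and of the antitone operations for odd $d$.

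Condition: $m$ is a power of $2$.
\item[\textup{(B2)}] For $n\geq2$ and pairwise disjoint nonempty subsets $Y_i$, $i\in\Z_n$, the set $F_{md}$ consists of the $f$ with $f(Y_{i+d},\dots,Y_{i+d})\subseteq Y_i$ for all $i$.

Condition: every prime divisor of $m$ divides $n$.
\item[\textup{(B3)}] Let the additive group of a finite field $\F$ act on $A$ by $x\mapsto x+\nu$, no $\nu\neq0$ having a fixed point. Let $\zeta\in\F\setminus\{0,1\}$ generate $\F$ over its prime field. Then $F_{md}$ consists of the $f$ with
\[f(x_1+\zeta^d\nu,\dots,x_k+\zeta^d\nu)=f(x_1,\dots,x_k)+\nu\quad\text{for all }\nu\in\F.\]
Condition: $\zeta$ is not an $\ell$-th power in $\F$ for any prime $\ell\mid m$.
\item[\textup{(B4)}] Let $n$ be a prime and $A\cong\prod_{i\in\Z_n}X_i$, with at least two factors of size greater than $1$. Then $F_{md}$ consists of the $f$ whose $i$-th coordinate depends only on the $(i+d)$-th coordinates of the arguments, for all $i$.

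Condition: $m$ is a power of $n$.
\end{itemize}
For $m\nmid d$, the set $F_d$ consists of all constants in \textup{(B1)} and \textup{(B4)}, and it is empty in \textup{(B2)} and \textup{(B3)}. The value $m=1$ is always allowed.
\end{theorem}

\begin{proof}
Call these spectra \emph{candidates} when the conditions on $m$ are dropped. Put $m=n=1$ in (A), put $n=2$ in (B1), and let $n$ be the multiplicative order of $\zeta$ in (B3). A candidate is closed, has period $mn$, and contains the identity map in $F_d$ exactly when $mn\mid d$.

Candidates are incomplete. To see this, let $\cF$ be closed with period $p$. A constant in $F_d$ also lies in $F_{pd}=F_0$. If $F_d$ contains an idempotent operation, then it contains the identity map, so that operation lies in $F_{pd}$ as well. Idempotent operations and constants generate $\Op(A)$. Hence $\cF$ is complete only if $F_0=\Op(A)$.

\step{Step 1: every closed incomplete spectrum $\cF$ of period $p$ lies in a candidate.} We index $\cF$ by $\Z_p$. The $d$ with $F_d\neq\emptyset$ form a subgroup. It follows that all nonempty $F_d$ contain the same constants. The set $X$ of their values is preserved by every $F_d$. If $\emptyset\neq X\neq A$, then $\cF$ lies in a candidate (A). So let $X=\emptyset$ or $X=A$.

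Let $S=\langle m\rangle\le\Z_p$, with $m\mid p$, be generated by the $d$ for which $F_d$ has a nonconstant member. For $d\in S$, give each $f\in F_d$ the signum $(d,\dots,d)$. These $S$-operations preserve the $S$-relation $\rho$ in which $\rho_s$ is the set of value tables of the binary members of $F_{-s}$. The relation $\rho_0$ contains both projections and, as $F_0\neq\Op(A)$, is not full. So it is not a diagonal, and our $S$-operations lie in a maximal $S$-preclone from Theorem~\ref{group}.

Type (6) is impossible, and so is type (5) with only one factor of size greater than $1$. In both cases the $d$ for which $F_d$ has a nonconstant member would lie in a proper subgroup of $S$. Types (1), (2), (3) and (5) give candidates (A), (B1), (B2) and (B4) containing $\cF$. Here we use that primitive actions of cyclic groups have prime degree, and that $X=\emptyset$ in types (3) and (4).

In type (4), the generator $m$ acts on $N$ as an automorphism $\zeta$ that fixes only the identity. Such an automorphism leaves a Sylow $r$-subgroup invariant for each prime $r$ \cite[Theorem 10.1.2]{Gor80}. Thus $N$ is an $r$-group. Being characteristically simple, it is elementary abelian. It is an irreducible $\F_r[\zeta]$-module, hence a one-dimensional space over the field $\F=\F_r[\zeta]$. This gives (B3).

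\step{Step 2: the conditions on $m$ are necessary.} Let a prime $\ell\mid m$ violate the condition, and replace $m$ by $m/\ell$. In (B1) keep the order. In (B2) and (B4) multiply the indices by $\ell$, which is invertible modulo $n$. In (B3) replace $\zeta$ by an $\ell$-th root. Each time we obtain a strictly larger candidate.

\step{Step 3: the conditions are sufficient.} Let $\cF$ be a candidate that satisfies its condition, and put $p:=mn$. Suppose that $\cF$ lies in a closed incomplete spectrum. In the latter, replace each term by the union of all terms whose index is congruent to its own modulo $p$. The result is periodic and incomplete. It is closed because $F_p$ contains the identity map. By Step 1 it lies in a candidate $\cF'$, whose data we mark with primes. We must show $\cF'=\cF$.

We have $p'\mid p$, and the Rosenberg relations that define $F'_0$ belong to $\Inv F_0$. They are therefore given by Theorem~\ref{ros} or Lemma~\ref{atoms}.

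(A) Here $p'=1$, and $F'_0=F_0$ by maximality.

(B1) The relations defining $F'_0$ are $\le$ or $\ge$. As $F_m\not\subseteq F'_0$, we have $p'\nmid m$. Since $p=2m$ is a power of $2$, this forces $p'=p$, and $\cF'=\cF$.

(B2) The relations defining $F'_0$ are among the $Y_i$. So $\cF'$ is of type (B2), if we admit $n'=1$ for type (A). As $F_m\neq\emptyset$, we have $m=km'$ for an integer $k$. A member of $F_m$ maps $Y_{i+1}$ into $Y_i$ and $Y'_{j+k}$ into $Y'_j$. Hence all $Y_i$ occur among the $Y'_j$, we have $n'=n$, and $k$ is coprime to $n$. The condition gives $k=1$, and $\cF'=\cF$.

(B3) Similarly, $\cF'$ is of type (B3), if we admit $\zeta'=1$ for type (A). Its group $N'$ is a nonzero subgroup of $(\F,+)$, and $m=km'$. Regard $\zeta'$ as an automorphism of $N'$. The two identities satisfied by a member of $F_m$ give $\zeta'^k\nu=\zeta\nu$ for all $\nu\in N'$. So $N'$ is invariant under $\zeta$, and $N'=\F$. Since $\zeta'$ commutes with $\zeta$, it is multiplication by an element of $\F$. Thus $\zeta$ is a $k$-th power in $\F$. The condition gives $k=1$, and $\cF'=\cF$.

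(B4) Let $I:=\{i\mid|X_i|>1\}$. The relations defining $F'_0$ are kernels of projections onto $\prod_{i\in I'}X_i$ with $\emptyset\neq I'\subsetneq I$. For $a,b\in I$ and $d\equiv a-b\pmod n$, the set $F_{md}$ contains a unary map $f_{ab}$ whose $b$-th coordinate depends essentially on the $a$-th. None of these kernels is preserved by all $f_{ab}$, so $p'\nmid m$. As $p$ is a power of the prime $n$, we get $p'=p$. Hence $\cF'$ is of type (B4) with $n'=n$ and $m'=m$.

Its factors are $X'_j=\prod_{i\in I_j}X_i$, where $I$ is the disjoint union of the sets $I_j$. If $b\in I_j$, then $f_{ab}\in F'_{md}$ forces $a\in I_{j+a-b}$. So the two decompositions differ only by a shift of the indices, and $\cF'=\cF$.
\end{proof}

The non-periodic precomplete spectra are of type C in the sense of \cite{HN77}. They were determined earlier (see \cite{HR05,Hik13}), and we do not treat them here.

\section{Concluding remarks}\label{sec7}

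Theorems~\ref{group} and \ref{monoid} give a completeness criterion for all finite $A$ and $S$: a set of $S$-operations generates $\SOp(A)$ if and only if it lies in none of the $S$-preclones listed there. Since every listed $S$-preclone is maximal, none of them can be dropped from the test. Two related questions remain.

\begin{problem}
Find a division of the minimal $S$-preclones into types, analogous to Rosenberg's five types of minimal clones (see \cite{Sze24}). For the two-element group on a two-element set they are listed in \cite{JLP2}.
\end{problem}

\begin{problem}
Extend Theorem~\ref{main} to clones of partial operations.
\end{problem}

\end{document}
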